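\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\l{{\lambda}}
\def\m{{\mu}}
\def\L{{\Lambda}}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\g{{\gamma}}
\def\s{{\sigma}}
\def\om{{\omega}}
\def\Om{{\Omega}}
\newcommand{\lie}[1]{{\mathfrak #1}}
\newcommand{\db}{\bar\partial}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{The Hodge Star Operator on Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hodge star operator in the Schubert basis of every flag manifold $G/P$, for all K\"ahler metrics and for a family of non-K\"ahler ones. The family contains every invariant hermitian metric when $G$ is classical and $P$ is maximal. On $SO(2n+1)/U(n)$ the answer is a deformation of the hook length formula of K\"unnemann and Tamvakis. We also classify the spaces on which a K\"ahler star operator sends each Schubert class to a multiple of its dual.
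\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
\noindent
Let $X$ be a compact hermitian manifold of complex dimension $N$ with fundamental form $\om$. The Hodge star operator is the complex linear map on forms characterized by $\phi\wedge *\bar\psi=\langle\phi,\psi\rangle\,\om^N/N!$. It preserves harmonic forms and therefore acts on $H^*(X,\C)$. To know this action is to know the $L^2$ inner products of the harmonic forms.

K\"unnemann and Tamvakis \cite{KT} studied this action on the Schubert basis of a flag manifold $X=G/P$. They proved that on an irreducible hermitian symmetric space each Schubert class goes to a multiple of its Poincar\'e dual, and they computed the multiple. They also observed that this behavior fails on the variety of complete flags in $\C^3$. Our aim is to compute $*$ on every $G/P$, and to do so for many metrics which are not K\"ahler.

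The result is easiest to describe for the odd orthogonal Grassmannian
\[
OG(n,2n+1)=SO(2n+1)/U(n).
\]
Its Schubert classes $\s_\m$ are indexed by the strict partitions $\m$ with parts in $\{1,\ldots,n\}$, and the dual partition $\m'$ has the complementary parts. Let
\[
g_\m=\prod_i\m_i!\,\prod_{i<j}\frac{\m_i+\m_j}{\m_i-\m_j}
\]
be the product of the shifted hook lengths of $\m$. The cotangent space is $\C^n\oplus\wedge^2\C^n$, and the invariant form in the class $\s_1$ splits accordingly as $\om'+\om''$. Up to scale, the invariant hermitian metrics have the fundamental forms $a\om'+\om''$ with $a>0$. For $n\geq2$ only $a=1$ is K\"ahler. We will prove that for all $a$
\begin{equation}\label{introeq}
*\,\s_\m=a^n\,\frac{g_\m}{g_{\m'}}\,
\prod_{k\in\m}\frac{F_k(a^{-2})}{F_{k-1}(a^{-2})}\ \s_{\m'},
\end{equation}
where $k$ runs over the parts of $\m$ and $F_k$ is the polynomial
\[
F_k(z)={}_2F_1(-k,k+1;n+1;1-z).
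\]
The formula of \cite{KT} for this space is the case $a=1$.

On a general $G/P$, our main theorem expresses each matrix entry of $*$ as a quotient of two determinants whose entries are weighted sums over chains in the Bruhat order. It applies to all K\"ahler metrics and to the invariant metrics which we call sine metrics. When $G$ is classical and $P$ is maximal, every invariant hermitian metric is of this kind. For K\"ahler metrics the formula can be derived from the $\lie{sl}_2$-action on cohomology. For the other metrics the fundamental form is not closed, and the main point is to find a substitute for this action.

We also prove a converse to \cite[Proposition 1]{KT}. For $G$ simple, the star operator of a K\"ahler metric maps every Schubert class to a multiple of its dual exactly when $X$ is biholomorphic to a hermitian symmetric space or to the adjoint variety of $G_2$. If $G$ is classical, the answer is the same for every invariant hermitian metric.

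Like \cite{KT}, we rely on Kostant's harmonic forms \cite{K1}, \cite{K2} and on a formula of Weil \cite{W}. The other close predecessor is the work of Evens and Lu \cite{EL} on $G/B$. The sine metrics with real parameters come from their paper, where they serve to exhibit Kostant's forms as limits of Hodge harmonic forms. Evens and Lu describe the adjoint of $d$ for these metrics by Poisson geometry, study the operator called $\delta$ below, and relate Kostant's forms to $S^1$-equivariant cohomology. To our knowledge, the action of $*$ on cohomology has not been computed for these metrics. Our use of $\lie{sl}_2$-relations on Bruhat posets follows Proctor \cite{P1}, \cite{P2}.

The results are stated in Section \ref{mt}. In Section \ref{forms} we deform the exterior derivative and the Lefschetz operator on invariant forms. The main theorem is proved in Section \ref{proofsec}, and (\ref{introeq}) in Section \ref{og}. The classification occupies Section \ref{orth}. It is completed by an explicit calculation on isotropic Grassmannians in Section \ref{ex}.

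\section{Statement of the Main Theorem}\label{mt}

Let $G$ be a simply connected complex semisimple group and $K$ a maximal compact subgroup. Let $X=G/P=K/V$ be a flag manifold of dimension $N>0$. Write $\lie p=\lie l+\lie n$ for the Levi decomposition and $R(\lie n)$ for the set of (positive) roots of $\lie n$. Let $(\,,)$ be a positive multiple of the Killing form and $\rho$ the half sum of the positive roots. We denote by $\lie a$ the space of complex weights orthogonal to the roots of $\lie l$.

The Schubert classes $\s_w\in H^{2\ell(w)}(X,\C)$ are indexed by the set $W^P$ of shortest representatives of the cosets in $W/W_P$. The Poincar\'e dual of $\s_w$ is written $\s_{w'}$. We write $u\lessdot v$ if $v$ covers $u$ in the Bruhat order on $W^P$.

Choose root vectors with $(e_\a,e_{-\a})=1$ and real structure constants, so that $e_\a-e_{-\a}$ and $i(e_\a+e_{-\a})$ lie in $\lie k$. For $\a\in R(\lie n)$ let $z_\a$ be the $(1,0)$-covector at the origin dual to $e_{-\a}$, and put $\Om_\a=\frac{i}{2\pi}z_\a\wedge\bar z_\a$. Each $\l\in\lie a$ gives a closed invariant form $\om_\l=\sum(\l,\a)\Om_\a$. Chevalley's formula reads
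\[
[\om_\l]\,\s_u=\sum_{u\lessdot v}c(u,v)\,\s_v,\qquad
c(u,us_\b)=(\l,\b^\vee)\quad(\b>0).
\]

The $K$-invariant hermitian metrics have fundamental forms $\om=\sum m_\a\Om_\a$, where the $m_\a$ are positive and constant on each irreducible $\lie l$-summand of $\lie n$. We call such a metric a {\em sine metric} with parameters $(\l,t)\in\lie a\times\C$ if
\[
m_\a=\frac{\sinh\bigl(t(\l,\a)\bigr)}{t}\qquad\text{for all }\a\in R(\lie n).
\]
For $t=0$ this means $m_\a=(\l,\a)$. Here are the main examples.

\medskip\noindent
(i) If $(\l,\a)>0$ on $R(\lie n)$, every real $t$ gives a sine metric. The value $t=0$ gives the invariant K\"ahler metrics, one in each K\"ahler class.

\medskip\noindent
(ii) Let $G$ be simple and $P$ maximal, and suppose that $\lie n$ has two summands $\lie n_1$ and $\lie n_2=[\lie n_1,\lie n_1]$. This covers all non-symmetric spaces with $G$ classical and $P$ maximal, and the exceptional adjoint varieties. Here {\em every} invariant metric $(m_1,m_2)$ is a sine metric. Indeed, if $m_2\neq 2m_1$, choose $y\in\C$ with $2\cosh y=m_2/m_1$, put $t=\sinh(y)/m_1$, and take $(\l,\a)=y/t$ on $\lie n_1$.

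\medskip\noindent
(iii) On a two-step flag variety of type $A$, such as the example in \cite[Section 5]{KT}, there are three summands $\lie n_1,\lie n_2,[\lie n_1,\lie n_2]$. Given $m_1,m_2,m_3$, define $t$ by
\[
4m_1^2m_2^2m_3^2\,t^2=\sum_i m_i^4-2\sum_{i<j}m_i^2m_j^2.
\]
For $\{i,j\}=\{1,2\}$ we can solve $\sinh y_i=tm_i$, $\cosh y_i=(m_j^2+m_3^2-m_i^2)/(2m_jm_3)$. Then $\sinh(y_1+y_2)=tm_3$. So the metric is a sine metric whenever $t\neq0$, and the remaining metrics are limits of these.

\medskip
Fix $(\l,t)$ and set $\xi_w=-2t\,(w\l,\rho)$. For $u,v\in W^P$ define
\[
E(u,v)=\sum_{u=u_0\lessdot\cdots\lessdot u_r=v}
c(u_0,u_1)\cdots c(u_{r-1},u_r)\,\exp[\xi_{u_0},\ldots,\xi_{u_r}].
\]
The last factor is the divided difference of the exponential function,
\[
\exp[x_0,\ldots,x_r]=\sum_i\frac{e^{x_i}}{\prod_{j\neq i}(x_i-x_j)}
=\sum_{j\geq0}\frac{h_j(x_0,\ldots,x_r)}{(r+j)!},
\]
where $h_j$ is the complete symmetric polynomial. For $t=0$ it equals $1/r!$, and $E(u,v)$ is the volume of a Richardson variety (compare \cite{PS}).

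Let $I_k=\{w\in W^P\mid \ell(w)<k\}$ and put
\[
\tau_k=\det\bigl(E(x,y')\bigr)_{x,y\in I_k},\qquad \tau_0=1.
\]
For $u,v$ of length $k$, let $\tau_k(u,v)$ be the determinant obtained by adding a last row $x=u$ and a last column $y=v$.

\begin{thm}\label{mainthm}
Let $X=G/P$ carry a sine metric with parameters $(\l,t)$, or any K\"ahler metric of class $[\om_\l]$, in which case we put $t=0$. Then for $0\leq k\leq N$ the harmonic $2k$-forms have type $(k,k)$, the number $\tau_k$ is non-zero, and
\[
*\,\s_u=(-1)^k\sum_{\ell(v)=k}\frac{\tau_k(u,v)}{\tau_k}\ \s_{v'}
\]
for every $u\in W^P$ of length $k$.
\end{thm}

\begin{thm}\label{ogthm}
Formula $(\ref{introeq})$ holds on $SO(2n+1)/U(n)$ for all $a>0$ and all $\m$.
\end{thm}

Call $*$ {\em monomial} if each $*\,\s_w$ is a multiple of $\s_{w'}$. For $G$ simple, consider the following spaces $K/V$:
\begin{itemize}
\item[(a)] the irreducible compact hermitian symmetric spaces;
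\item[(b)] $SO(2n+1)/U(n)$;
\item[(c)] $\P^{2n-1}=Sp(2n)/(U(1)\times Sp(2n-2))$ and the two spaces $G_2/U(2)$.
\end{itemize}
By \cite{P1}, these are the cases in which $W^P$ is a lattice.

\begin{thm}\label{classthm}
Let $G$ be simple. On the spaces {\rm(a)--(c)}, the operator $*$ is monomial for every K\"ahler metric and every invariant hermitian metric. On any other $G/P$ it is monomial for no K\"ahler metric. If moreover $G$ is classical or $P$ is not maximal, it is monomial for no invariant hermitian metric.
\end{thm}

Two questions are left open. We have no formula of this kind for general invariant metrics outside the sine family. And for the finitely many spaces outside (a)--(c) with $G$ exceptional and $P$ maximal, we do not settle the classification for every non-K\"ahler invariant metric. There Theorem \ref{classthm} shows only that the monomial metrics lie in a proper algebraic subset, since the entries of $*$ are rational functions of the $m_\a$.

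\section{Invariant Forms on Homogeneous Spaces}\label{forms}

No metric is used in this section. Let $\E$ be the exterior algebra on the $z_\a$ and $\bar z_\a$. We identify the span of the $z_\a$ with $\lie n$, and the $K$-invariant forms on $X$ with $C=\E^V$. A {\em triple} is an unordered pair $\{\a,\b\}\subset R(\lie n)$ whose sum $\g$ is a root. Write $[e_\a,e_\b]=n_{\a\b}e_\g$. By the Maurer--Cartan equations, the exterior derivative on $C$ is the restriction of a sum $d=\sum d_{\a\b}$ over all triples. Here $d_{\a\b}$ is the real odd derivation of $\E$ given by
\[
d_{\a\b}z_\g=n_{\a\b}\,z_\a z_\b,\qquad
d_{\a\b}z_\a=n_{\a\b}\,\bar z_\b z_\g,\qquad
d_{\a\b}z_\b=-n_{\a\b}\,\bar z_\a z_\g
\]
and by zero on the generators with other indices.

Let $\iota_\a,\bar\iota_\a$ be the contractions dual to $z_\a,\bar z_\a$. Put
\[
b'=\sum n_{\a\b}\,z_\g\iota_\a\iota_\b,\qquad
b''=\sum n_{\a\b}\,\bar z_\g\bar\iota_\a\bar\iota_\b.
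\]
Up to a common sign, these are the Chevalley--Eilenberg boundary operators of $\lie n$ and its conjugate. They preserve $C$, anticommute and have square zero. Let $b=b'+b''$ and $S=db+bd\in\mathrm{End}(C)$. We use the following results of Kostant (\cite[Theorem 5.7]{K1} and \cite[Sections 4, 5 and Theorem 6.15]{K2}; see also \cite[Section 2]{KT}).

\begin{itemize}
\item[(K1)] $C=\ker S\oplus\mathrm{im}\,S$, with $\ker S=\ker d\cap\ker b$ and $\mathrm{im}\,S=dC\oplus bC$.
\item[(K2)] The form $s_w\in\ker S$ which represents $\s_w$ has type $(\ell(w),\ell(w))$. Modulo $bC$ it is congruent to an invariant element of $M_w\otimes\overline{M}_w$, where $M_w\subset\wedge\lie n$ is the irreducible $\lie l$-module generated by the product of the $z_\a$ with $w\a<0$.
\item[(K3)] The Laplacian $\square$ formed from the boundary operator of $\wedge\lie n$ and its adjoint (for which the $z_\a$ are orthonormal) acts by a real scalar on each $\lie l$-isotypic component.
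\end{itemize}

For each $\a\in R(\lie n)$ consider the operators
\[
L_\a=\Om_\a\wedge{},\qquad \L_\a=-2\pi i\,\bar\iota_\a\iota_\a,\qquad H_\a=[L_\a,\L_\a].
\]
They span mutually commuting copies of $\lie{sl}_2$, and $H_\a+1$ counts the factors $z_\a,\bar z_\a$ in a monomial. For $\l\in\lie a$ the sums $L_\l=\sum(\l,\a)L_\a$ and $H_\l=\sum(\l,\a)H_\a$ preserve $C$. Our two deformed operators are
\[
A=L_\l+tH_\l,\qquad D=d+2t\delta,\qquad\text{where }\ \delta=-2\pi i\,(b'-b'').
\]

\begin{prop}\label{comm}
On $C$ we have $AD=DA$ and $D^2=0$.
\end{prop}

\pf Let the copies of $\lie{sl}_2$ act on $\mathrm{End}(\E)$ by commutators, and denote this action by a dot. Fix a triple and let $T$ be multiplication by
\[
\frac{i\,n_{\a\b}}{2\pi}\,(z_\g\bar z_\a\bar z_\b-z_\a z_\b\bar z_\g).
\]
Then $T$ is a highest weight vector of weight one for each of the copies $\a,\b,\g$, and is invariant under the others. We have $[\L_\a,z_\a]=-2\pi i\,\bar\iota_\a$ and $[\L_\a,\bar z_\a]=2\pi i\,\iota_\a$. Hence $d_{\a\b}=(\L_\g-\L_\a-\L_\b)\cdot T$, and the triple contributes $\L_\a\L_\b\cdot T$ to $\delta$. Its contribution to $D$ is therefore
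\[
D_{\a\b}=(\L_\g-\L_\a-\L_\b+2t\,\L_\a\L_\b)\cdot T.
\]
Put $p=(\l,\a)$ and $q=(\l,\b)$, so that $(\l,\g)=p+q$. The four terms have weights $0,2q,2p,0$ for $H_\l$. Thus
\[
L_\l\cdot D_{\a\b}=2t\,(p\L_\b+q\L_\a)\cdot T,\qquad
H_\l\cdot D_{\a\b}=-2\,(q\L_\a+p\L_\b)\cdot T,
\]
and $A$ commutes with $D$.

On $C$ we have $D^2=2t(d\delta+\delta d)$. To see that $d\delta+\delta d=0$, take $t=1$ and $\l$ positive on $R(\lie n)$. The operator $d\delta+\delta d$ has degree zero and commutes with $A$, so it commutes with $H_\l$. Write $d=d_0+d_1$, where $d_0$ is the sum of the terms $\L_\g\cdot T$. The operators $d_0$ and $\delta$ commute with $H_\l$, while $d_1$ strictly raises its eigenvalues. Hence $d\delta+\delta d=d_0\delta+\delta d_0$ on $C$. The right side is a constant multiple of $\square\otimes1-1\otimes\overline\square$, which vanishes on invariants by (K3).
\epf

For $P=B$ the relation $d\delta+\delta d=0$ is proved in another way in \cite{EL}.

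Let $\Pi:C\to\ker S\cong H^*(X,\C)$ be the projection along $\mathrm{im}\,S$. It preserves degrees and sends a closed form to its class. Define an endomorphism $\A$ of $H^*(X,\C)$ by
\[
\A\,\s_u=\xi_u\s_u+\sum_{u\lessdot v}c(u,v)\,\s_v.
\]
This is a specialization of the equivariant Chevalley operator of \cite{KK}. Expanding the powers of $\A$ gives
\begin{equation}\label{expA}
e^{\A}\s_u=\sum_vE(u,v)\,\s_v.
\end{equation}

\begin{prop}\label{descent}
If $\phi\in C$ and $D\phi=0$, then $\Pi(e^A\phi)=e^\A\,\Pi(\phi)$.
\end{prop}

\pf Since $A$ preserves $\ker D$, it suffices to show that $\Pi A=\A\Pi$ there. Each $s_w$ has pure type, so it is killed by $b'$ and $b''$, and hence by $D$. Also $Db+bD=S$, so $D$ commutes with $S$. It follows that $DC\subset\mathrm{im}\,S$.

Suppose that $\psi\in\mathrm{im}\,S$ and $D\psi=0$. As $S$ is invertible on its image, $\psi=S\eta$ with $D\eta=0$, so $\psi=Db\eta$. Therefore $\ker D=\ker S\oplus DC$. Both $\Pi A$ and $\A\Pi$ vanish on $DC$, and it remains to treat $\phi=s_w$.

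The closed form $L_\l s_w$ has class $[\om_\l]\s_w$. The weights of $M_w$ differ from $\rho-w^{-1}\rho$ by sums of roots of $\lie l$. So $H_\l$ acts on $M_w\otimes\overline M_w$ by the scalar
\[
2(\l,\rho-w^{-1}\rho)-2(\l,\rho)=-2(w\l,\rho).
\]
As $H_\l$ commutes with $b$, (K2) gives $\Pi(tH_\l s_w)=\xi_w\s_w$.
\epf

\section{Proof of the Main Theorem}\label{proofsec}

The star operator of a K\"ahler metric acts on cohomology in a way which depends only on the K\"ahler class \cite[Section 4]{KT}, and the statement about types is standard in that case. So we may assume that $X$ carries a sine metric.

The product of the groups $SL_2(\C)$ indexed by $R(\lie n)$ acts on $\E$. With $x=(\l,\a)$ and $m=m_\a=\sinh(tx)/t$, the component of $e^A$ in the factor $\a$ is
\[
\begin{pmatrix}e^{tx}&m\\0&e^{-tx}\end{pmatrix}=
\begin{pmatrix}1&0\\e^{-tx}/m&1\end{pmatrix}
\begin{pmatrix}0&m\\-1/m&0\end{pmatrix}
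\begin{pmatrix}1&0\\e^{tx}/m&1\end{pmatrix}.
\]
Consequently
\begin{equation}\label{gauss}
e^A=e^{\L^-}\,\Theta\,e^{\L^+},\qquad
\L^\pm=\sum_\a\frac{e^{\pm t(\l,\a)}}{m_\a}\,\L_\a.
\end{equation}
Here $\Theta=e^Le^{-\L}e^L$, where $L=\sum m_\a L_\a$ is the Lefschetz operator of the metric and $\L=\sum\L_\a/m_\a$ is its adjoint. All these operators preserve $C$, because their coefficients are constant on the summands of $\lie n$.

Let $\phi\in\E$ be primitive of type $(p,q)$ and degree $j$. Weil's formula \cite[Chapter 1, Theorem 2]{W}, which is a pointwise statement, says that
\[
*\,L^r\phi=(-1)^{j(j+1)/2}\,i^{p-q}\,\frac{r!}{(N-j-r)!}\,L^{N-j-r}\phi.
\]
The Weyl element $\Theta$ acts by the same formula with $(-1)^r$ in place of the first two factors. Hence on all forms of type $(p,q)$ and degree $j$ we have
\begin{equation}\label{weil}
*=(-1)^{j(j+1)/2}\,i^{p-q}\,\Theta.
\end{equation}
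Since $\partial^*=-*\db\,*$ and $\db^*=-*\partial\,*$, it follows that $\Theta^{-1}d\,\Theta=i(\db^*-\partial^*)$.

Let $\star$ be the operator which equals $(-1)^k*$ on $H^{2k}(X,\C)$. Call an endomorphism of $H^*(X,\C)$ {\em unitriangular} if it is the identity plus an operator which strictly lowers degrees.

\begin{prop}\label{key}
For a sine metric, $\Delta_d=2\Delta_\partial=2\Delta_{\db}$ on $C$, and the harmonic $2k$-forms have type $(k,k)$. Moreover
\[
e^\A\,U_1=U_2\,\star
\]
for some unitriangular $U_1$ and $U_2$.
\end{prop}

\pf Put $D^+=e^{\L^+}De^{-\L^+}$ and $D^-=e^{-\L^-}De^{\L^-}$. Each is the sum of $d$ and of terms of degrees $-1,-3,\ldots$. By Proposition \ref{comm} and (\ref{gauss}) we have $D^+=\Theta^{-1}D^-\Theta$. Conjugation by $\Theta$ changes the sign of the degree of an operator. So $D^+$ has components only in degrees $1$ and $-1$, and
\[
D^+=d+\Theta^{-1}d\,\Theta=\partial+\db+i(\db^*-\partial^*).
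\]
Now separate the equation $(D^+)^2=0$ into types. We find that, on $C$,
\[
\partial\db^*+\db^*\partial=0,\qquad \db\partial^*+\partial^*\db=0,\qquad\Delta_\partial=\Delta_{\db}.
\]
This proves the first assertion.

Let $\phi$ be a harmonic $2k$-form. It is invariant, so it is killed by $\partial,\db,\partial^*,\db^*$, and its components of pure type are harmonic. As $X$ is projective with $H^{p,q}(X)=0$ for $p\neq q$, the form $\phi$ has type $(k,k)$. Further $D^+\phi=0$, so $e^{-\L^+}\phi$ is $D$-closed. Proposition \ref{descent}, (\ref{gauss}) and (\ref{weil}) give
\[
e^\A\,\Pi(e^{-\L^+}\phi)=\Pi(e^{\L^-}\Theta\phi)=(-1)^k\,\Pi(e^{\L^-}{*\phi}).
\]
We may thus take $U_1[\phi]=\Pi(e^{-\L^+}\phi)$ and $U_2[\phi]=\Pi(e^{\L^-}\phi)$ for harmonic $\phi$.
\epf

We can now finish the proof of Theorem \ref{mainthm}. The operator $\star$ induces an isomorphism from $H^{<2k}$ to $H^*/H^{\leq 2N-2k}$. By Proposition \ref{key}, so does $e^\A$. In view of (\ref{expA}), this says that $\tau_k\neq0$.

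Next let $\ell(u)=k$ and write $U_1\s_u=\s_u+\sum_{x\in I_k}a_x\s_x$. The image of this class under $e^\A$ is $\star\,\s_u$ plus terms of degree less than $2N-2k$. Hence
\[
E(u,y')+\sum_{x\in I_k}a_xE(x,y')
\]
vanishes for $y\in I_k$, and for $y=v$ of length $k$ it is the coefficient of $\s_{v'}$ in $\star\,\s_u$. A row operation shows that $\tau_k(u,v)$ is $\tau_k$ times this coefficient.
\epf

\section{Formulas for the Odd Orthogonal Grassmannian}\label{og}

In this section we prove Theorem \ref{ogthm}. Let $*_a$ be the star operator of $a\om'+\om''$. This is a sine metric by examples (i) and (ii) of Section \ref{mt}. We know from \cite[Theorem 1]{KT} that $*_1\s_\m=(g_\m/g_{\m'})\s_{\m'}$.

\begin{prop}\label{mult}
For each $a>0$ there are constants $r_0,\ldots,r_n$ such that
\[
*_a\s_\m=r_0\Bigl(\prod_{k\in\m}r_k\Bigr)\,{*_1\s_\m}\qquad\text{for all }\m.
\]
\end{prop}

\pf By Chevalley's formula, multiplication by $\s_1$ is $f_1+\cdots+f_n$. Here $f_1$ inserts a part $1$, and $f_j$ replaces a part $j-1$ by $j$; the result is zero if this does not give a strict partition. As in \cite{P1}, the $f_j$ are Chevalley generators in the spin representation of $\lie{so}(2n+1)$. The vector $\s_\m$ has weight $\frac12(\pm1,\ldots,\pm1)$, with plus signs at the parts of $\m$. Since $\l$ is a multiple of the spin weight, $\xi_\m$ is a linear function of this weight. Thus $\A$ lies in $\lie{so}(2n+1)$, and $e^\A$ lies in the spin group.

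Apply the Bruhat decomposition to $e^\A$, using the unipotent subgroup which lowers degrees. By Proposition \ref{key} we obtain an element $\nu$ of the normalizer of the maximal torus and unitriangular operators $U,U'$ with
\[
\nu\,U=U'\star.
\]
So $\nu$ induces an isomorphism $H^{<2k}\to H^*/H^{\leq2N-2k}$ for each $k$. As $\nu$ permutes the lines $\C\s_\m$, it must map $H^{2k}$ onto $H^{2N-2k}$. Comparing components of this degree in the displayed equation gives $\nu=\star$.

The image of $\nu$ in the Weyl group changes the sign of the regular linear function $|\m|-N/2=\frac12\sum\pm j$, so it equals $-1$. Therefore the operators $\star$ for the values $a$ and $1$ differ by an element of the torus. The eigenvalues of such an element have the stated form.
\epf

It remains to prove that $r_0r_1\cdots r_k=a^nF_k(a^{-2})$ for $0\leq k\leq n$. The left side is the ratio of the squared Hodge norms of $\s_\m$ in the two metrics, where $\m=(k,k-1,\ldots,1)$.

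For $a=1$ our manifold is the symmetric space $SO(2n+2)/U(n+1)$, with cotangent space $\wedge^2\C^{n+1}=\C^n\oplus\wedge^2\C^n$. By (K2) for this presentation, the harmonic form of $\s_\m$ is a multiple of $\phi=\sum v_i\wedge\bar v_i$. Here $(v_i)$ is an orthonormal weight basis of the $U(n+1)$-module $M\subset\wedge^{|\m|}(\wedge^2\C^{n+1})$ with highest weight $(k^{k+1})$.

We claim that $\phi$ is harmonic for every $a$. The $U(n)$-constituents of $M$ have diagrams $(k^k,k-j)$, all of which contain a $k\times k$ square. The constituents of $\wedge^r(\wedge^2\C^{n+1})$ are, in Frobenius notation, $(\kappa_1-1,\kappa_2-1,\ldots\,|\,\kappa_1,\kappa_2,\ldots)$ with $\kappa$ strict of weight $r$ \cite[Example I.5.9]{M}. If $r<|\m|$, then $\kappa$ has fewer than $k$ parts. In that case neither these diagrams nor those of their $U(n)$-constituents contain the square. So the $U(n)$-equivariant operator $b'$ of $SO(2n+1)/U(n)$ kills $M$, and $b\phi=0$.

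Write $d=d_0+d_1$ as in the proof of Proposition \ref{comm}. Each triple consists of two short roots with a long sum. Hence $d_0$ raises the number of factors with short index by two, $d_1$ preserves it, and $d_0^*$ is a constant multiple of $b$. If stars denote adjoints for $a=1$, the adjoint of $d$ for general $a$ is $a^{-2}d_0^*+d_1^*$. We have $d_0^*\phi=0$ and $(d_0^*+d_1^*)\phi=0$, which proves the claim.

When we pass from $1$ to $a$, the volume is multiplied by $a^n$. The pointwise squared norm of $v_i\wedge\bar v_i$ is multiplied by $a^{-2j}$ if $v_i$ has $j$ factors with short index, that is, if it lies in the constituent $(k^k,k-j)$. By Weyl's dimension formula, the dimension of this constituent is proportional to $\binom kj(k+1)_j(n-k)_{k-j}$, where $(x)_j$ is the rising factorial. Finally, the Chu--Vandermonde identity gives
\[
\sum_j\binom kj(k+1)_j\,(n-k)_{k-j}\,z^j=(n+1)_k\,F_k(z).
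\]
Since $F_k(1)=1$, the ratio of the squared norms is $a^nF_k(a^{-2})$.
\epf

\section{Orthogonality of Schubert Classes}\label{orth}

We turn to Theorem \ref{classthm}. The coefficient of $\s_{v'}$ in $*\,\s_u$ is the Hodge inner product $\langle\s_u,\s_v\rangle$. So $*$ is monomial if and only if the Schubert classes are orthogonal. As before, a K\"ahler metric may be replaced by the invariant one in its class.

Orthogonality holds in case (a) by \cite[Proposition 1]{KT}, in case (b) by Theorem \ref{ogthm}, and in case (c) because all Betti numbers are at most one. We treat the remaining spaces in four steps.

\medskip\noindent
(i) {\em $P$ is not maximal.} There are no invariant $1$-forms, so $\om_\l$ is harmonic for every invariant metric. For two fundamental weights $\varpi_i,\varpi_j\in\lie a$ we get
\[
\langle\s_{s_i},\s_{s_j}\rangle=\mathrm{Vol}(X)\sum_{\a\in R(\lie n)}\frac{(\varpi_i,\a)(\varpi_j,\a)}{m_\a^2}.
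\]
No term is negative, and the term of the highest root is positive.

\medskip\noindent
(ii) {\em $G$ is classical and $P$ is maximal.} The spaces not in the list are those considered in Section \ref{ex}. Proposition \ref{isoprop} shows that orthogonality fails for every invariant metric.

\medskip
In the last two steps $P$ is maximal and the metric is K\"ahler, so all $c(u,v)$ are positive. Suppose that the Schubert classes are orthogonal, and put $\nu_w=\langle\s_w,\s_w\rangle$. The adjoint of the Lefschetz operator is then $\L\s_v=\sum_{u\lessdot v}c(u,v)(\nu_v/\nu_u)\s_u$. We use the relation $[\L,L]=N-2k$ on $H^{2k}$. For distinct $u,\tilde u$ of equal length it gives
\begin{equation}\label{offdiag}
\sum_{v\gtrdot u,\tilde u}c(u,v)c(\tilde u,v)\,\frac{\nu_v}{\nu_{\tilde u}}
=\sum_{w\lessdot u,\tilde u}c(w,u)c(w,\tilde u)\,\frac{\nu_u}{\nu_w}.
\end{equation}
In particular, two elements with a common upper cover have a common lower cover. With $e(u,v)=c(u,v)^2\nu_v/\nu_u$, the diagonal entries give
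\begin{equation}\label{diag}
\sum_{v\gtrdot u}e(u,v)-\sum_{w\lessdot u}e(w,u)=N-2\ell(u).
\end{equation}
We number the nodes of Dynkin diagrams as Bourbaki does.

\medskip\noindent
(iii) {\em $G$ has type $E$.} If $X$ is not symmetric, the node of $P$ lies in a subdiagram $J$ of type $D$ or $E$ whose highest root $\theta$ is the fundamental weight of $J$ at that node. Indeed, a node which is not an end is the second node of a subdiagram of type $D$. For node $2$ take $J=E_6$, for node $1$ of $E_7$ or $E_8$ take $J=E_7$, and for node $8$ take $J=E_8$.

The set $W^P\cap W_J$ is a lower order ideal of $W^P$, and $w\mapsto w\theta$ identifies it with the set of roots of $J$. A positive root $\eta$ corresponds to an element of length $\mathrm{ht}\,\theta-\mathrm{ht}\,\eta$; for a negative root one subtracts a further $1$. Let $\a,\b,\g$ be consecutive simple roots of $J$. Then
\[
-\b=s_{\a+\b}(\a)=s_{\b+\g}(\g)
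\]
covers both $\a$ and $\g$. A common lower cover would be a root of height two involving $\a$ and $\g$. Since $\a+\g$ is not a root, this contradicts (\ref{offdiag}).

\medskip\noindent
(iv) {\em $G$ has type $F_4$.} We abbreviate $s_is_j\cdots$ to $ij\cdots$. The arguments remain valid when the numbering is reversed, so it suffices to treat nodes $2$ and $1$.

For node $2$, the words $342132$, $32132$ and $34232$ are reduced and lie in $W^P$, as one checks by applying them to $\varpi_2$. The first covers the other two. A common lower cover of these would have length four and involve only $s_2$ and $s_3$. It would thus be the longest element of $\langle s_2,s_3\rangle$, which is not in $W^P$.

For node $1$ we have $N=15$, and $W^P$ begins with a chain from the identity to $u=321$. The complete lists of upper covers of the next elements are
\[
u\lessdot 2u,\,4u;\qquad 2u\lessdot 12u,\,42u;\qquad 4u\lessdot 42u;\qquad 12u\lessdot 412u.
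\]
The squares $\{u,2u,4u,42u\}$ and $\{2u,12u,42u,412u\}$ come from commuting simple reflections, so $c$ takes equal values on their opposite edges. By (\ref{offdiag}), the same holds for $e$. Put $x=e(u,2u)$, $y=e(u,4u)$ and $z=e(2u,12u)$. Summing (\ref{diag}) along the initial chain gives $x+y=15+13+11+9=48$. At $4u$, $2u$ and $12u$ it gives
\[
x-y=7,\qquad y+z-x=7,\qquad y-z=5.
\]
These force $z=14$, $y=19$ and $x=26$, a contradiction.
\epf

\section{An Example}\label{ex}

Let $X$ be the Grassmannian of isotropic $k$-planes in $\C^{2k+r}$, where $k\geq2$. The form is either symmetric with $r\geq3$, in which case we put $\epsilon=1$, or symplectic with $r\geq2$, in which case we put $\epsilon=-1$. We have $\lie n_1=\C^k\otimes\C^r$, while $\lie n_2$ is $\wedge^2\C^k$ or $S^2\C^k$, of dimension $N_2=k(k-\epsilon)/2$. Normalize $(\,,)$ so that the usual coordinates on weights are orthonormal.

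Let $c_1,c_2$ be the Chern classes of the dual tautological bundle, and put $s_{11}=c_2$ and $s_2=c_1^2-c_2$. One Schubert surface consists of the $k$-planes lying between fixed subspaces of dimensions $k-2$ and $k+1$, and $s_2$ vanishes on it. On each of the others the $k$-planes contain a fixed $(k-1)$-plane, so $s_{11}$ vanishes. Thus no Schubert class occurs in both $s_2$ and $s_{11}$, and a monomial star operator would make these two classes orthogonal.

\begin{prop}\label{isoprop}
For the invariant metric $(m_1,m_2)$, with $q=m_1^2/m_2^2$, we have
\[
\frac{\langle s_2,s_{11}\rangle}{\mathrm{Vol}(X)}=\frac{k(k^2-1)}{m_1^2m_2^2}\cdot
\frac{r(r+2\epsilon)+6r(k-2\epsilon)\,q+4(k-\epsilon)(k-2\epsilon)\,q^2}{r+2(k-\epsilon)\,q}>0.
\]
\end{prop}

\pf Identify invariant $(2,2)$-forms with $\lie l$-endomorphisms of $\wedge^2\lie n$, scaled so that $2\,\Om_\a\wedge\Om_\b$ corresponds to the projection onto $z_\a\wedge z_\b$. The pointwise inner product of real forms $f,g$ is then $4m_1^{-4}\{f,g\}$, where
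\[
\{f,g\}=\mathrm{tr}(fg\,|\wedge^2\lie n_1)+q\,\mathrm{tr}(fg\,|\,\lie n_1\otimes\lie n_2)+q^2\,\mathrm{tr}(fg\,|\wedge^2\lie n_2).
\]
The Chern--Weil form of an invariant symmetric tensor $\sum x_i\otimes y_i\in\lie l\otimes\lie l$, for the canonical connection on $K\to X$, corresponds to $\sum\mathrm{ad}\,x_i\otimes\mathrm{ad}\,y_i$. We use three such forms. The first two are $f$ and $g$, representing $c_1^2$ and $c_1^2-2c_2$; the form $g$ comes from the Casimir tensor of $\lie{gl}_k$. The third is the form $Z$ of the Casimir tensor of $\lie l$. It is exact, because the corresponding polynomial is $W$-invariant.

On a summand of $\lie n_i\otimes\lie n_j$, a Casimir tensor acts by half the difference between the Casimir eigenvalue of the summand and the sum of those of the factors. This gives the following eigenvalues.
\[
\begin{array}{c|cccc}
 &\lie n_2\subset\wedge^2\lie n_1&\text{rest of }\wedge^2\lie n_1&\lie n_1\otimes\lie n_2&\wedge^2\lie n_2\\ \hline
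f&1&1&2,\ 2&4\\
g&-\epsilon&\pm1&\epsilon,\ -2\epsilon&0\\
Z&-r&0&\epsilon,\ -2\epsilon&0
\end{array}
\]
The two summands of $\lie n_1\otimes\lie n_2$ have dimensions $2rN_2(k+\epsilon)/3$ and $rN_2(k-2\epsilon)/3$. Hence
\begin{gather*}
\{f,f\}-\{g,g\}=2rN_2(k+\epsilon)\,q+8N_2(N_2-1)\,q^2,\qquad
\{f,Z\}=rN_2(4q-1),\\
\{g,Z\}=rN_2\bigl(\epsilon+2(k-\epsilon)q\bigr),\qquad
\{Z,Z\}=rN_2\bigl(r+2(k-\epsilon)q\bigr).
\end{gather*}

Since $\lie n_2$ occurs once in $\wedge^2\lie n_1$, the invariant $3$-forms span a plane. This plane contains a non-zero exact form, as not every invariant $2$-form is closed. So $Z$ spans the exact invariant $4$-forms, and harmonic representatives are obtained by projecting orthogonally to $Z$. The classes $s_2$ and $s_{11}$ are represented by $(f\pm g)/2$. Therefore
\[
\frac{\langle s_2,s_{11}\rangle}{\mathrm{Vol}(X)}=\frac1{m_1^4}\left(\{f,f\}-\{g,g\}+\frac{\{g,Z\}^2-\{f,Z\}^2}{\{Z,Z\}}\right),
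\]
which simplifies to the stated expression. The coefficients of its numerator are non-negative. The first is positive if $\epsilon=1$, and the other two are positive if $\epsilon=-1$.
\epf

This completes the proof of Theorem \ref{classthm}. We end by comparing Proposition \ref{isoprop} with Theorem \ref{mainthm} on the symplectic Grassmannian of $2$-planes in $\C^6$, with the K\"ahler class $c_1$. This is a hyperplane section of the ordinary Grassmannian, and the classes $c_1^7$, $c_1^5s_2$, $c_1^5s_{11}$, $c_1^3s_2s_{11}$ have degrees $14,9,5,3$. Theorem \ref{mainthm} gives
\[
\langle s_2,s_{11}\rangle=\frac1{360}\,
\begin{vmatrix}1&7&15\\7&42&75\\27&135&180\end{vmatrix}\Big/
\begin{vmatrix}1&7\\7&42\end{vmatrix}=\frac1{56}.
\]
Proposition \ref{isoprop} gives the same value, with $m_1=1$, $m_2=2$ and $\mathrm{Vol}(X)=1/360$.

\end{document}
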